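\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Source Coding and Channel Coding with Abelian Group Codes from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short common proof of the two achievability theorems of Sahebi and Pradhan for codes over an arbitrary finite Abelian group, one for lossy source coding and one for channel coding. Both follow from a lower bound on the expected maximum of a function over a random group code, which is proved by shifting the dither and applying Jensen's inequality. For one choice of the function, the bound controls the probability that the code covers the source. For another, it controls the probability of correct maximum likelihood decoding. The weak law of large numbers then gives the two rates. The proof uses no typical sets, no variance computation and no counting of solutions to congruences.
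\end{abstract}

\section{Introduction}

The question of how much is lost by imposing algebraic structure on a code is nearly as old as information theory. Over the binary field nothing is lost in the symmetric case: linear codes attain the capacity of the binary symmetric channel \cite{elias} and the Hamming rate-distortion function of a uniform source \cite{goblick}. Codes over groups, which go back to Slepian \cite{slepian}, are available for alphabets of every size, although they may fall short of the Shannon capacity \cite{ahlswede}. In networks, structure can be an advantage. K\"orner and Marton \cite{km} showed this for linear codes, and Krithivasan and Pradhan \cite{kp} for Abelian group codes.

Como and Fagnani \cite{cf} determined the capacity of Abelian group codes over symmetric channels. Following their earlier work \cite{sp11}, Sahebi and Pradhan \cite{sp} treated arbitrary discrete memoryless sources and channels. They defined two group mutual informations and proved that these are achievable rates for the two problems; the subject is developed further in \cite{sp15}. The difficulty is that the words of a random group code need not be pairwise independent. In \cite{sp}, the joint law of two codewords is found by counting solutions of linear congruences, and the intersection of a typical set with a coset is estimated. These facts then enter a variance computation for source coding and a separate union bound for channel coding. More recently, Pang, Pradhan and Mahdavifar \cite{ppm} recovered the channel coding result from a one-shot analysis. They intersect hypothesis testing regions associated with the subgroups and apply the equipartition property of the hypothesis testing relative entropy. Their work also covers converses and classical-quantum channels, but not source coding.

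In this work, we prove both theorems of \cite{sp} by one argument. The starting point is that, for a fixed code $\C$, the best probability of success in either problem has the form
\[
\sum_{v}\max_{c\in\C}f(c,v).
\]
We bound the ensemble average of this expression from below for every $f\ge0$ (Lemma \ref{lem:main}). The bound involves one sum, with a term for each subgroup that occurs as the range of a difference of codewords. Channel coding succeeds when the term of the zero subgroup dominates the sum, and source coding succeeds when the term of the whole group does. Comparing exponents gives exactly the two group mutual informations. The sizes of typical sets, the decision regions and the variance computation all drop out.

The theorems and the ensemble are those of \cite{sp}, and random homomorphisms were analyzed before that in \cite{cf,kp}. The device of weighting codewords by their likelihoods and applying Jensen's inequality to the normalizing sum is due to Yassaee, Aref and Gohari \cite{yag}, who used it for independently drawn codewords. It is related to the likelihood encoder \cite{cs} and to the conditional expectation inequality for sums of indicators \cite{rp}. Our contribution is to observe that translation invariance can take the place of independence in this device, so that one application of it proves both theorems. No result of these papers is assumed.

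The paper is organized as follows. Section \ref{sec:prelim} sets up the two problems and Section \ref{sec:ensemble} describes the ensemble. The theorems are stated in Section \ref{sec:main} and proved in Sections \ref{sec:source} and \ref{sec:channel}, with one algebraic lemma proved in the Appendix. Section \ref{sec:examples} gives examples and Section \ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsubsection{Group Codes}
Throughout, $G$ is a nontrivial finite Abelian group. A shifted group code of length $n$ is a coset $\C$ of a subgroup of $G^n$.

\subsubsection{Source Model and Achievability}
A source $(\mathcal X,G,P_X,d)$ emits i.i.d.\ letters with law $P_X$ on a finite set $\mathcal X$. It is reproduced over $G$ with distortion $d:\mathcal X\times G\to[0,\infty)$, and we put $d_n(x,u)=\frac1n\sum_i d(x_i,u_i)$. The pair $(R,D)$ is achievable using group codes if, for every $\epsilon>0$ and all large $n$, there are a shifted group code $\C$ and a map $\psi:\mathcal X^n\to\C$ with
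\[
\tfrac1n\log|\C|\le R+\epsilon,\qquad P\bigl(d_n(X^n,\psi(X^n))>D+\epsilon\bigr)\le\epsilon .
\]

\subsubsection{Channel Model and Achievability}
A channel $(G,\mathcal Y,W)$ is memoryless, with input alphabet $G$, finite output alphabet $\mathcal Y$ and transition law $W(y|x)$. The rate $R$ is achievable using group codes if, for every $\epsilon>0$ and all large $n$, there are a shifted group code with $\frac1n\log|\C|\ge R-\epsilon$ and a decoder whose error probability, averaged over the codewords, is at most $\epsilon$.

\subsubsection{Notation}
Logarithms are to base $2$, and $|t|^+=\max(t,0)$. A superscript $n$ on a distribution or a channel denotes its $n$-fold product. We write $o_P(1)$ for a random variable that tends to $0$ in probability as $n\to\infty$.

\section{Abelian Group Code Ensemble}\label{sec:ensemble}

\subsection{Abelian Groups}
By the structure theorem for finite Abelian groups, we may write
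\[
G=\bigoplus_{(p,r)\in\mathcal Q(G)}\Z_{p^r}^{M_{p,r}},
\]
where $\mathcal Q(G)$ is a finite set of pairs consisting of a prime and a positive integer, and $M_{p,r}\ge1$. For a prime $p$ dividing $|G|$, let $r_p$ be the largest $r$ with $(p,r)\in\mathcal Q(G)$. Let $\mathcal S(G)$ be the set of pairs $(p,s)$ with $p$ such a prime and $1\le s\le r_p$.

\subsection{The Image Ensemble}
Fix a rate $R>0$ and a probability vector $w$ on $\mathcal S(G)$, with support $\mathcal S_w$. The weights need not be rational. Define
\begin{equation}\label{eq:J}
\sigma=\sum_{(p,s)\in\mathcal S_w}s\,w_{p,s}\log p,\qquad
k_{p,s}=\Bigl\lceil\frac{nR\,w_{p,s}}{\sigma}\Bigr\rceil,\qquad
J=\bigoplus_{(p,s)\in\mathcal S_w}\Z_{p^s}^{k_{p,s}} .
\end{equation}
Then
\begin{equation}\label{eq:size}
nR\le\log|J|\le nR+O(1).
\end{equation}
Choose $\phi$ uniformly from the set $\Hom(J,G^n)$ of homomorphisms, and independently choose a dither $B$ uniformly from $G^n$. The random code is
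\[
\C=\{c_a:a\in J\},\qquad c_a=\phi(a)+B .
\]
It is a shifted group code with at most $|J|$ words.

\section{Main Results}\label{sec:main}

\subsection{Definitions}
We recall the quantities introduced in \cite{sp}. Fix $w$. For an integer vector $\hat\theta$ indexed by $\mathcal S_w$, with $0\le\hat\theta_{p,s}\le s$, define a vector $\boldsymbol\theta(\hat\theta)$ indexed by $\mathcal Q(G)$ by
\begin{equation}\label{eq:theta}
\boldsymbol\theta(\hat\theta)_{p,r}=\min\Bigl(\{r\}\cup\bigl\{|r-s|^++\hat\theta_{p,s}\;:\;(p,s)\in\mathcal S_w\bigr\}\Bigr).
\end{equation}
Let $\Theta(w)$ be the set of vectors obtained in this way. It is finite and does not depend on $n$. For $\theta\in\Theta(w)$ and $(p,s)\in\mathcal S_w$, put
\begin{gather*}
H_\theta=\bigoplus_{(p,r)\in\mathcal Q(G)}p^{\theta_{p,r}}\Z_{p^r}^{M_{p,r}},\qquad
m_{p,s}(\theta)=\max_{r:(p,r)\in\mathcal Q(G)}\bigl|\theta_{p,r}-|r-s|^+\bigr|^+,\\
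\omega_\theta=\frac1\sigma\sum_{(p,s)\in\mathcal S_w}m_{p,s}(\theta)\,w_{p,s}\log p .
\end{gather*}
Definition \eqref{eq:theta} gives $\theta_{p,r}-|r-s|^+\le\hat\theta_{p,s}$ for $\theta=\boldsymbol\theta(\hat\theta)$, and hence
\begin{equation}\label{eq:m}
0\le m_{p,s}\bigl(\boldsymbol\theta(\hat\theta)\bigr)\le\hat\theta_{p,s}\le s .
\end{equation}
In particular, $0\le\omega_\theta\le1$. The zero vector $\mathbf 0$ has $H_{\mathbf 0}=G$. The vector $\mathbf r$ with entries $\mathbf r_{p,r}=r$ has $m_{p,s}(\mathbf r)=\min(r_p,s)=s$, so that $\omega_{\mathbf r}=1$.

For a $G$-valued random variable $U$, write $[U]_\theta$ for the coset $U+H_\theta$. With $U$ uniform on $G$ in \eqref{eq:Isc} and $X$ uniform on $G$ in \eqref{eq:Icc}, the source coding and channel coding group mutual informations are
\begin{align}
I^G_{s.c.}(U;X)&=\inf_w\ \max_{\theta\in\Theta(w),\ \theta\ne\mathbf 0}\ \frac{I([U]_\theta;X)}{\omega_\theta},\label{eq:Isc}\\
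I^G_{c.c.}(X;Y)&=\sup_w\ \min_{\theta\in\Theta(w),\ \theta\ne\mathbf r}\ \frac{I(X;Y|[X]_\theta)}{1-\omega_\theta}.\label{eq:Icc}
\end{align}
A positive number divided by $0$ is $\infty$, and a term of the form $0/0$ is omitted. Omitting terms can only lower \eqref{eq:Isc} and raise \eqref{eq:Icc}, so this convention gives the strongest form of the theorems.

\begin{remark}
In \cite{sp}, the cap at $r$ in \eqref{eq:theta} is used in the examples but not displayed in the definition. Our proofs hold word for word without it, with $\min\emptyset=\infty$ and $p^\infty\Z_{p^r}=\{0\}$, because the cap affects neither the subgroup $H_\theta$ nor the validity of \eqref{eq:m}.
\end{remark}

\subsection{Main Results}

\begin{theorem}[{\cite[Theorem IV.1]{sp}}]\label{thm:source}
Let $(\mathcal X,G,P_X,d)$ be a source. Let $(X,U)$ be any pair such that $X$ has law $P_X$, $U$ is uniform on $G$ and $\E\,d(X,U)\le D$. Then $\bigl(I^G_{s.c.}(U;X),D\bigr)$ is achievable using group codes.
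\end{theorem}
\begin{proof}
See Section \ref{sec:source}.
\end{proof}

\begin{theorem}[{\cite[Theorem IV.3]{sp}}]\label{thm:channel}
Let $(G,\mathcal Y,W)$ be a channel, and let $Y$ be its output when the input $X$ is uniform on $G$. Then $I^G_{c.c.}(X;Y)$ is achievable using group codes.
\end{theorem}
\begin{proof}
See Section \ref{sec:channel}.
\end{proof}

\subsection{Interpretation of the Result}
Seen from one codeword, any other is obtained by adding noise that is uniform on $H_\theta^n$ for some $\theta$. At most about $2^{n(1-\omega_\theta)R}$ codewords belong to a given $\theta$. On average, each of them has the likelihood that we would assign to the first codeword if we knew its letters only modulo $H_\theta$. Both theorems follow from adding up these likelihoods and finding the largest contribution.

\section{Proof of Source Coding}\label{sec:source}

\subsection{Encoding and Decoding}
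Fix $\epsilon>0$. We may assume that $I^G_{s.c.}(U;X)$ is finite. Put $R=I^G_{s.c.}(U;X)+\epsilon/2$. By \eqref{eq:Isc}, there is a $w$ such that every $\theta\in\Theta(w)$ satisfies
\begin{equation}\label{eq:scond}
I([U]_\theta;X)=0\qquad\text{or}\qquad I([U]_\theta;X)<\omega_\theta R .
\end{equation}
Draw $\C$ from the ensemble with these $R$ and $w$. The encoder describes a codeword of least distortion, and the decoder outputs that codeword. The probability that the distortion is at most $D+\epsilon$ is
\begin{equation}\label{eq:Ps}
P_s(\C)=\sum_{x\in\mathcal X^n}\max_{c\in\C}\ P_X^n(x)\,\mathbf 1\{d_n(x,c)\le D+\epsilon\}.
\end{equation}

\subsection{Error Analysis}
We use two lemmas. They hold for all $R>0$ and all $w$, and they serve for channel coding as well.

For $a\in J$, let $a_{p,s}$ be its block in $\Z_{p^s}^{k_{p,s}}$, and let $\hat\theta_{p,s}(a)$ be the largest $t\le s$ with $a_{p,s}\in p^t\Z_{p^s}^{k_{p,s}}$. Put $\theta(a)=\boldsymbol\theta(\hat\theta(a))\in\Theta(w)$, and let $N_\theta$ be the number of $a\in J$ with $\theta(a)=\theta$.

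\begin{lemma}\label{lem:alg}
For $a\in J$ and $\theta\in\Theta(w)$:
\begin{enumerate}
\item[(a)] $\phi(a)$ is uniformly distributed on $H_{\theta(a)}^n$;
\item[(b)] $N_\theta\le2^{n(1-\omega_\theta)R+O(1)}$;
\item[(c)] if $a\ne0$, then $\omega_{\theta(a)}<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Now let $(U,V)$ be any pair with $U$ uniform on $G$ and $V$ in a finite set $\mathcal V$. Let $(U^n,V^n)$ consist of $n$ independent copies of it. Write $W(v|u)=P(V=v\,|\,U=u)$ and
\[
W_\theta(v|u)=\frac1{|H_\theta|}\sum_{h\in H_\theta}W(v|u+h)=P\bigl(V=v\,\big|\,[U]_\theta=u+H_\theta\bigr).
\]
By the weak law of large numbers,
\begin{equation}\label{eq:lln}
W_\theta^n(V^n|U^n)=2^{-n[H(V|[U]_\theta)+o_P(1)]}.
\end{equation}
The same holds for $P_V^n(V^n)$ and $W^n(V^n|U^n)$, with the entropies $H(V)$ and $H(V|U)$. For $u\in G^n$ and $v\in\mathcal V^n$, define
\[
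S(u,v)=\sum_{a\in J}W_{\theta(a)}^n(v|u)=\sum_{\theta\in\Theta(w)}N_\theta\,W_\theta^n(v|u).
\]

\begin{lemma}\label{lem:main}
For every function $f:G^n\times\mathcal V^n\to[0,\infty)$,
\[
\E\sum_{v\in\mathcal V^n}\max_{c\in\C}f(c,v)\ \ge\ |J|\;\E\,\frac{f(U^n,V^n)}{S(U^n,V^n)} .
\]
\end{lemma}
\begin{proof}
Fix $v$, and let $T=\sum_{b\in J}W^n(v|B+\phi(b))$ be the total likelihood of the code. Fractions with numerator $0$ are read as $0$. Since a maximum is at least any weighted average,
\[
\max_{c\in\C}f(c,v)\ \ge\ \sum_{a\in J}\frac{f(c_a,v)\,W^n(v|c_a)}{T}.
\]
Replacing $B$ by $B+\phi(a)$ preserves the law of $(\phi,B)$, leaves $T$ unchanged, and turns $c_0=B$ into $c_a$. So all $|J|$ terms on the right have the same mean. By Lemma \ref{lem:alg}(a), $\E[T\,|\,B]=S(B,v)$. Jensen's inequality for $t\mapsto1/t$, applied conditionally on $B$, now gives
\[
\E\max_{c\in\C}f(c,v)\ \ge\ |J|\;\E\,\frac{f(B,v)\,W^n(v|B)}{T}\ \ge\ |J|\;\E\,\frac{f(B,v)\,W^n(v|B)}{S(B,v)} .
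\]
Sum over $v$, and note that $P(B=u)\,W^n(v|u)$ is the law of $(U^n,V^n)$.
\end{proof}

We apply Lemma \ref{lem:main} to \eqref{eq:Ps}, with $V=X$ and $f(c,x)=P_X^n(x)\mathbf 1\{d_n(x,c)\le D+\epsilon\}$. This gives
\[
\E\,P_s(\C)\ \ge\ \E\,\frac{\mathbf 1\{d_n(X^n,U^n)\le D+\epsilon\}}{Z},
\qquad
Z=\sum_{\theta\in\Theta(w)}\frac{N_\theta}{|J|}\cdot\frac{W_\theta^n(X^n|U^n)}{P_X^n(X^n)} .
\]
If $I([U]_\theta;X)=0$, then $W_\theta(x|u)=P_X(x)$. Since $\sum_\theta N_\theta=|J|$, all such $\theta$ together contribute at most $1$ to $Z$. By \eqref{eq:size}, Lemma \ref{lem:alg}(b) and \eqref{eq:lln}, each remaining term is at most
\[
2^{\,n[I([U]_\theta;X)-\omega_\theta R+o_P(1)]},
\]
which tends to $0$ in probability by \eqref{eq:scond}. Thus $Z\le1+o_P(1)$. The indicator equals $1$ with probability tending to $1$, because $\E\,d(X,U)\le D$. It follows that $\liminf_n\E\,P_s(\C)\ge1/(1+\delta)$ for every $\delta>0$, so $\E\,P_s(\C)\to1$.

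For all large $n$, some code in the ensemble therefore has $P_s(\C)\ge1-\epsilon$. By \eqref{eq:size}, its rate is at most $R+O(1/n)\le I^G_{s.c.}(U;X)+\epsilon$. This proves Theorem \ref{thm:source}.\hfill$\square$

\section{Proof of Channel Coding}\label{sec:channel}

\subsection{Encoding and Decoding}
Rate $0$ is achieved by a code with one word, so it suffices to treat an arbitrary $R$ with $0<R<I^G_{c.c.}(X;Y)$. By \eqref{eq:Icc} and $\omega_{\mathbf r}=1$, there is a $w$ such that
\begin{equation}\label{eq:ccond}
(1-\omega_\theta)R<I(X;Y|[X]_\theta)\qquad\text{for all }\theta\in\Theta(w)\text{ with }\omega_\theta<1 .
\end{equation}
Draw $\C$ from the ensemble with these $R$ and $w$. A uniformly chosen message $a\in J$ is sent as $c_a$ and decoded by maximum likelihood. The probability of correct decoding is
\[
P_c=\sum_{y\in\mathcal Y^n}\max_{c\in\C}\ \frac{W^n(y|c)}{|J|}.
\]

\subsection{Error Analysis}
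Lemma \ref{lem:main}, with $(U,V)=(X,Y)$ and $f(c,y)=W^n(y|c)/|J|$, gives
\[
\E\,P_c\ \ge\ \E\,\frac1Z,\qquad Z=\sum_{a\in J}\frac{W^n_{\theta(a)}(Y^n|X^n)}{W^n(Y^n|X^n)} .
\]
The term $a=0$ equals $1$, since $H_{\theta(0)}=\{0\}$. By Lemma \ref{lem:alg}(c), every other $a$ has $\omega_{\theta(a)}<1$. Using Lemma \ref{lem:alg}(b), \eqref{eq:lln} and the identity $H(Y|[X]_\theta)-H(Y|X)=I(X;Y|[X]_\theta)$, we obtain
\[
Z\ \le\ 1+\sum_{\theta\in\Theta(w):\ \omega_\theta<1}2^{\,n[(1-\omega_\theta)R-I(X;Y|[X]_\theta)+o_P(1)]}.
\]
By \eqref{eq:ccond}, $Z\le1+o_P(1)$, and hence $\E\,P_c\to1$.

Given $0<\epsilon<1/2$, for all large $n$ some pair $(\phi,B)$ therefore has $P_c\ge1-\epsilon$. Bounding the maximum in $P_c$ by a sum gives $P_c\le|\C|/|J|=1/|\ker\phi|$, so this $\phi$ is injective. The messages are thus in one-to-one correspondence with the codewords, and $|\C|=|J|\ge2^{nR}$. This proves Theorem \ref{thm:channel}.\hfill$\square$

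\section{Examples}\label{sec:examples}
Let $G=\Z_{p^r}$ and put all the weight on $(p,r)$, so that $J=\Z_{p^r}^k$. Then $\Theta(w)=\{0,\dots,r\}$, $H_\theta=p^\theta\Z_{p^r}$ and $\omega_\theta=\theta/r$. For $G=\Z_4$, the sum in Lemma \ref{lem:main} is
\[
S(u,v)=W^n(v|u)+(2^k-1)\,W_1^n(v|u)+(4^k-2^k)\,P_V^n(v).
\]

\subsection{Examples for Source Coding}
Over $\Z_4$, the last term of $S$ dominates when $R$ exceeds both $I(U;X)$ and $2I([U]_1;X)$. Over $\Z_{p^r}$, Theorem \ref{thm:source} shows that the rate
\[
\max_{1\le\theta\le r}\ \frac r\theta\,I([U]_\theta;X)
\]
is achievable. For $r=1$, this is $I(U;X)$.

\subsection{Examples for Channel Coding}
Over $\Z_4$, the first term of $S$ dominates when $R$ is below both $I(X;Y)$ and $2I(X;Y|[X]_1)$. Over $\Z_{p^r}$, Theorem \ref{thm:channel} shows that the rate
\[
\min_{0\le\theta<r}\ \frac r{r-\theta}\,I(X;Y|[X]_\theta)
\]
is achievable. For $r=1$, we have $S=W^n+(|J|-1)P_Y^n$, and our bound on $\E\,P_c$ coincides with the bound of \cite[Theorem 1]{yag} for independent codewords.

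\section{Conclusion}\label{sec:conclusion}
We derived the source coding and channel coding theorems of \cite{sp}, for every finite Abelian group, from one inequality that holds at each block length. The inequality uses only the invariance of the ensemble under a shift by a codeword difference, together with the law of such a difference. The two group mutual informations are thresholds for one sum of averaged likelihoods to be dominated by one or the other of its extreme terms.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:alg}}
(a) The set $\Hom(J,G^n)$ is a finite group under pointwise addition, and evaluation at $a$ is a homomorphism from it to $G^n$. The nonempty fibers of a homomorphism have equal size, so $\phi(a)$ is uniform on the image. It remains to identify the image.

An element of $\Hom(J,G^n)$ is a free choice of a homomorphism from each cyclic summand of $J$ to each cyclic summand of $G^n$. We may therefore treat the summands $\Z_{p^r}$ of $G^n$ one at a time. A homomorphism $\Z_{q^s}\to\Z_{p^r}$ sends $1$ to an arbitrary element annihilated by $q^s$. Such elements form the subgroup $\{0\}$ if $q\ne p$, and $p^{|r-s|^+}\Z_{p^r}$ if $q=p$. Hence only the blocks $a_{p,s}$ contribute, and the contribution of $a_{p,s}$ ranges over
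\[
p^{|r-s|^++\hat\theta_{p,s}(a)}\,\Z_{p^r}.
\]
This is also correct for a zero block, because $|r-s|^++s\ge r$. The subgroups of $\Z_{p^r}$ are nested, so the sum of these subgroups is the largest of them. By \eqref{eq:theta}, it is $p^{\theta(a)_{p,r}}\Z_{p^r}$. The image is therefore $H_{\theta(a)}^n$.

(b) If $\theta(a)=\theta$, then by \eqref{eq:m} each block $a_{p,s}$ lies in $p^{m_{p,s}(\theta)}\Z_{p^s}^{k_{p,s}}$. With \eqref{eq:J}, this gives
\[
N_\theta\le\prod_{(p,s)\in\mathcal S_w}p^{(s-m_{p,s}(\theta))k_{p,s}}=2^{n(1-\omega_\theta)R+O(1)}.
\]

(c) If $a\ne0$, then $\hat\theta_{p,s}(a)<s$ for some $(p,s)\in\mathcal S_w$. By \eqref{eq:m}, $m_{p,s}(\theta(a))<s$ for this pair and $m_{p,s}(\theta(a))\le s$ for all others. Hence $\omega_{\theta(a)}<1$.\hfill$\square$

\end{document}
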